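\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[The number of generators and the multiplicity]{The optimal order of the Boraty\'nski--Eisenbud--Rees bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $m_R$-primary ideal $I$ of a $d$-dimensional Cohen--Macaulay local ring $R$ is generated by at most $e(R)^{1/d}e(I)^{1-1/d}+d-1$ elements. We consider the best constant that can be placed in front of the leading term for ideals of large multiplicity. We prove that it lies between $1/\sqrt d$ and $8/\sqrt d$, and that it is less than $1$ as soon as $d\ge 3$. The upper bounds hold for all Cohen--Macaulay local rings of prime characteristic, and for complete intersections, in particular regular local rings, which contain a field.
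\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Cohen--Macaulay local ring of dimension $d$, and let $I$ be an $m_R$-primary ideal. Bounds for the minimal number of generators $\mu(I)$ have been given in terms of the nilpotency degree of $R/I$ by Sally \cite{S}, and in terms of multiplicities and colengths by Boraty\'nski, Eisenbud and Rees \cite{BER}, Valla \cite{V} and D'Cruz and Verma \cite{DV}. For integrally closed ideals, Dao and Smirnov \cite{DS} have found inequalities in the opposite direction.

The basic upper bound in terms of the multiplicity $e(I)$ goes back to \cite{BER}. It is
\begin{equation}\label{eqBER}
\mu(I)\le e(R)^{\frac1d}e(I)^{1-\frac1d}+d-1.
\end{equation}
One obtains it by combining the estimate $\mu(I)\le e(m_R^{[1]},I^{[d-1]})+d-1$ (see \cite{DV}) with the Minkowski inequality of Teissier \cite{T} and Rees and Sharp \cite{RS}. The powers of $m_R$ show that the exponent $1-\frac1d$ cannot be lowered. This leaves the problem of finding the correct leading constant,
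$$
\kappa(R)=\limsup_{e(I)\rightarrow\infty}\frac{\mu(I)}{e(R)^{\frac1d}e(I)^{1-\frac1d}},
$$
where $I$ runs through all $m_R$-primary ideals. By (\ref{eqBER}), $\kappa(R)\le 1$. As far as we know, no smaller upper bound has been established in any dimension, even for a power series ring.

\subsection{The leading constant}
We determine $\kappa(R)$ up to an absolute factor. Let
$$
c_d=\frac2\pi\int_0^\infty\left(\frac{\sin t}{t}\right)^ddt,
$$
so that $c_1=c_2=1$, $c_3=\frac34$ and $c_d\sim\sqrt{6/\pi d}$.

\begin{Theorem}\label{Main}(Theorem \ref{ThmKappa} and Example \ref{ExLower})
Let $R$ be a Cohen--Macaulay local ring of dimension $d\ge2$. Assume either that $R$ has prime characteristic, or that $R$ is a complete intersection which contains a field.
\begin{enumerate}
\item[1)] $\kappa(R)\le 8/\sqrt d$.
\item[2)] If $d\ge3$, then $\kappa(R)$ is bounded by a number less than $1$ which depends only on $d$.
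\item[3)] If $R/m_R$ is infinite, then $\kappa(R)\ge c_d\ge1/\sqrt d$.
\end{enumerate}
\end{Theorem}

Thus (\ref{eqBER}) is asymptotically sharp in dimension two and in no higher dimension, and it is too large by a factor of order $\sqrt d$.

\subsection{Artinian complete intersections}
An ideal $I$ contains a parameter ideal $J$ of the same multiplicity, at least when the residue field is infinite. So the problem is to bound the number of generators of the ideals of $R/J$. The largest such number is the Dilworth number of $R/J$, studied by Watanabe \cite{W}.

When $J$ is generated by powers of the variables in a power series ring, the Dilworth number is the width of a product of chains, which was computed by de Bruijn, Tengbergen and Kruyswijk \cite{BTK}. Harima, Wachi and Watanabe \cite{HWW} showed that the Eisenbud--Green--Harris conjecture extends this computation to homogeneous regular sequences, and a proof of that conjecture in characteristic zero is given in the preprint \cite{O}. These results need a grading. They do not give Theorem \ref{Main} even for homogeneous ideals, because an ideal generated in several degrees usually has no homogeneous minimal reduction. The next theorem needs neither a grading nor a hypothesis on the orders of the generators of $J$.

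\begin{Theorem}\label{MainReg}(Theorem \ref{ThmReg})
Let $R$ be a regular local ring of dimension $d\ge2$ which contains a field, and put
$$
\Phi_d(e)=\frac{16}{\sqrt d}\,e^{1-\frac1d}+\frac d2\,e^{1-\frac2d}.
$$
\begin{enumerate}
\item[1)] If $J$ is a parameter ideal, then every ideal of $R/J$ is generated by at most $\Phi_d(\ell(R/J))$ elements.
\item[2)] If $I$ is an $m_R$-primary ideal, then $\mu(I)\le\Phi_d(e(I))+d$. The type of $R/I$ and all values of its Hilbert function are at most $\Phi_d(e(I))$.
\end{enumerate}
\end{Theorem}

We do not determine the exact value of $\kappa(R)$ for $d\ge 3$, which may well be $c_d$. Our upper bounds use the Frobenius map. We do not prove them in mixed characteristic, or for rings of characteristic zero which are not complete intersections.

\section{An overview of the proof}

For a module $N$ of finite length and an ideal $B$, let $\dil(N,B)$ be the largest length of a subquotient of $N$ annihilated by $B$. We must estimate $\dil(R/J,m_R)$. The induction which we use changes both the ring and the ideal $m_R$, so we work with arbitrary pairs of $m_R$-primary ideals.

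\subsection{An asymptotic invariant}
In Section \ref{SecDelta} we attach to a pair $I,B$ in a local ring of prime characteristic a number $\delta(I,B)$. It measures the growth of $\dil(R/I^{[q]},B^u)$ when $u$ is proportional to $q$. It is subadditive in $B$ and depends only on the integral closure of $B$. Two estimates are available at once:
$$
\delta(I,B)\le e(B^{[1]},I^{[d-1]})\quad\mbox{and}\quad\delta(I,I)\le c_d\,e(I).
$$
The first is the estimate behind (\ref{eqBER}). The second comes from \cite{BTK} and contains the factor $1/\sqrt d$, but it says something about $B$ only when $I\subset\overline B$.

\subsection{The residual filtration}
After rescaling, we may suppose that $e(B)$ is close to $2^{-d}e(I)$. This does not force $I\subset\overline B$. We cut by $d-j$ general elements of $I$, and on the resulting $j$-dimensional ring we measure the failure of the inclusion by the filtration $C_r=\overline{B^r}:I^r$. The main observation is that the multiplicity of this filtration is at most the multiplicity $e(B)$ computed in the original ring. By induction on the dimension, the filtration contributes to $\delta(I,B)$ through the $j$-th root of its multiplicity, which gives a factor $2^{-d/j}$. For $j$ near $d/5$ this is small enough to close the induction. The argument is in Section \ref{SecIneq}.

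\subsection{Returning to the ideal}
Flatness of Frobenius bounds $\dil(R/J,m_R^t)$ in terms of $(t+n-1)\delta(J,m_R)$, where $n$ is the embedding dimension (Section \ref{SecFrob}). The loss of $n-1$ is harmless only for large $t$. We therefore show in Section \ref{SecDil} that $\dil(R/J,m_R^t)$ is at least $t\dil(R/J,m_R)$, up to an error of lower order.

\section{Notation}

Local rings are Noetherian. The maximal ideal of $R$ is written $m_R$, length is written $\ell$, and $\overline I$ is the integral closure of $I$. We write $e(I)$ for the multiplicity of an $m_R$-primary ideal, $e(R)=e(m_R)$, and $e(B^{[j]},I^{[d-j]})$ for mixed multiplicities, as in \cite[Chapter 17]{HS}. If $S$ is a quotient of $R$, then $e(I;S)=e(IS)$, computed in the dimension of $S$. In characteristic $p>0$, the letter $q$ denotes a power of $p$, and $I^{[q]}$ is the ideal generated by the $q$-th powers of the elements of $I$.

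\section{Preliminaries}

\subsection{Mixed multiplicities}
Let $R$ be a local ring of dimension $d\ge 1$, and let all ideals in this subsection be $m_R$-primary. Mixed multiplicities do not increase when an ideal is enlarged, and they satisfy the associativity formula \cite[Section 17.4]{HS}. The Minkowski inequality \cite{T}, \cite{RS}, \cite[Section 17.7]{HS} states that
\begin{equation}\label{eqMink}
e(B^{[j]},I^{[d-j]})\le e(B)^{\frac jd}e(I)^{1-\frac jd}.
\end{equation}

Suppose that $R/m_R$ is infinite, that $1\le j\le d$, and that $I$ and finitely many ideals $C$ are given. By the theorem of Risler and Teissier \cite[Theorem 17.4.6]{HS}, there are $f_1,\ldots,f_{d-j}\in I$, forming part of a system of parameters, such that $S=R/(f_1,\ldots,f_{d-j})$ satisfies
\begin{equation}\label{eqRT}
e(C;S)=e(C^{[j]},I^{[d-j]})
\end{equation}
for each of these ideals $C$.

\begin{Lemma}\label{LemDisjoint}
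Let $A=I+B$. Then for $1\le j\le d$,
$$
e(B^{[j]},I^{[d-j]})-e(A^{[j]},I^{[d-j]})=e(B^{[j]},A^{[d-j]})-e(A).
$$
In particular, the left side is at most $e(B)-e(A)$.
\end{Lemma}

\begin{proof}
By the associativity formula we may assume that $R$ is a domain. Let $Y$ be the blowup of $IBA$. For $C=I,B,A$, write $C\mathcal O_Y=\mathcal O_Y(-D_C)$. Mixed multiplicities are intersection numbers on $Y$:
$$
e(C_1,\ldots,C_d)=-\big((-D_{C_1})\cdot\ldots\cdot(-D_{C_d})\big).
$$
This formula is due to Ramanujam \cite{Ra}, and in the present generality to Cutkosky and Monta\~no \cite[Theorem 5.2]{CM}; see also \cite[Theorem 1.5]{C2}.

The divisors $D_B-D_A$ and $D_I-D_A$ are effective. Since $A=I+B$, the sum of their ideal sheaves is $\mathcal O_Y$, so their supports are disjoint. Hence every intersection product which contains both of them as factors is zero. It follows that
$$
(D_B^j-D_A^j)\cdot(D_I^{d-j}-D_A^{d-j})=0,
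$$
which is the stated identity. Finally, $e(B^{[j]},A^{[d-j]})\le e(B)$ because $B\subset A$.
\end{proof}

\subsection{Volumes of graded families}
The following theorem was proven in special cases in \cite{ELS}, \cite{Mus} and \cite{LM}, and in this generality by Cutkosky \cite{C1}, using Okounkov bodies. See also \cite[Theorems 1.1 and 1.2]{C2}.

\begin{Theorem}\label{ThmVol}
Let $R$ be a complete local domain of dimension $d\ge1$, and let $C_r$, $r\ge1$, be $m_R$-primary ideals with $C_rC_s\subset C_{r+s}$. Then the following limits exist and are equal:
$$
\lim_{r\rightarrow\infty}\frac{d!\,\ell(R/C_r)}{r^d}=\lim_{r\rightarrow\infty}\frac{e(C_r)}{r^d}.
$$
\end{Theorem}

\subsection{Products of chains}\label{SubChains}
Let $w_d(n)$ be the largest coefficient of $(1+t+\cdots+t^{n-1})^d$. By \cite{BTK}, the box $\{0,\ldots,n-1\}^d$ is a disjoint union of $w_d(n)$ chains, in each of which consecutive elements differ by a standard basis vector.

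The number $c_d$ is the value at $d/2$ of the density of a sum of $d$ independent uniform variables on $[0,1]$. Hence
$$
w_d(n)=(c_d+o(1))n^{d-1}.
$$
For $d\ge2$, the same estimate holds for the coefficient of $t^i$ when $i-dn/2$ stays bounded. The number $\sqrt d\,c_d$ is the volume of the central section of the unit cube orthogonal to a diagonal. So the theorems of Hensley \cite{He} and Ball \cite{Ba} on sections of the cube give
\begin{equation}\label{eqcd}
\frac1{\sqrt d}\le c_d\le\sqrt{\frac2d}.
\end{equation}

\subsection{Noncommutative rank}
We need the following result of Fortin and Reutenauer \cite{FR}, in the form given by Ivanyos, Qiao and Subrahmanyam \cite[Theorem 1.5]{IQS}.

\begin{Theorem}\label{ThmNC}
Let $V$ be a finite dimensional vector space over an infinite field, and let $\mathcal B$ be a linear space of endomorphisms of $V$. Let $c$ be the maximum of $\dim U-\dim\mathcal BU$ over the subspaces $U$ of $V$, where $\mathcal BU$ is the span of the images of $U$. Then for some $r\ge1$ there is an $r\times r$ matrix with entries in $\mathcal B$ whose kernel on $V^r$ has dimension $rc$.
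\end{Theorem}

\section{Dilworth numbers of modules}\label{SecDil}

\begin{Definition}
Let $N$ be a module of finite length over a local ring $R$, and let $B$ be an ideal. Define
$$
\dil(N,B)=\max\{\ell(K/BK)\mid K\mbox{ is a submodule of }N\}.
$$
We abbreviate $\dil(N,m_R)$ to $\dil(N)$.
\end{Definition}

This is the largest length of a subquotient of $N$ annihilated by $B$. Thus it does not increase when $N$ is replaced by a subquotient or $B$ by a larger ideal, and it is unchanged when $N$ is replaced by its Matlis dual.

\begin{Lemma}\label{LemDil}
\begin{enumerate}
\item[1)] If $N'\subset N$, then $\dil(N,B)\le\dil(N',B)+\dil(N/N',B)$.
\item[2)] $\dil(N,BC)\le\dil(N,B)+\dil(N,C)$.
\item[3)] If $g\in B$, then $\dil(N,B)\le\ell(N/gN)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K\subset N$. For 1), tensor $0\rightarrow K\cap N'\rightarrow K\rightarrow K/K\cap N'\rightarrow0$ with $R/B$. For 2), use $BCK\subset BK\subset K$. For 3), we have
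$$
\ell(K/BK)\le\ell(K/gK)=\ell(0:_Kg)\le\ell(0:_Ng)=\ell(N/gN).
$$
\end{proof}

By 2), $\dil(N,m_R^t)\le t\dil(N)$. The next proposition is an approximate converse. Its proof begins by expressing $\dil(N)$ as a noncommutative corank; compare Weaver's matrix form of Dilworth's theorem \cite[Theorem 2.5]{We}.

\begin{Proposition}\label{PropThick}
Let $R$ be a complete local ring which contains a field and has infinite residue field. Let $N$ be a module of finite length, and let $x,y\in m_R$. Then for all $t\ge1$,
$$
\dil(N,m_R^t)\ge t\dil(N)-\binom t2\ell(N/(x,y)N).
$$
\end{Proposition}

\begin{proof}
Put $h=\ell(N/(x,y)N)$ and $c=\dil(N)$. Replacing $N$ by its Matlis dual, we may assume instead that $h=\ell(0:_N(x,y))$. Let $k$ be a coefficient field of $R$, and let $\mathcal B\subset{\rm End}_k(N)$ be the space of multiplications by elements of $m_R$.

If $U$ is a subspace of $N$, then $K=U+\mathcal BU$ is a submodule with $m_RK=\mathcal BU$. So the maximum of $\dim U-\dim\mathcal BU$ is $c$. By Theorem \ref{ThmNC}, there is an $r$ such that the Zariski open condition
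$$
\dim\ker X\le rc
$$
on $r\times r$ matrices $X$ over $\mathcal B$, acting on $N^r$, is not empty. The condition
$$
\dim(\ker X\cap\ker y)\le rh
$$
is also open, and it holds for $X=x\cdot{\rm id}$. Choose $X$ satisfying both conditions.

Let $K\subset N$ be a submodule with $\ell(K/m_RK)=c$, and set $K_i=(m_R^iK)^{\oplus r}$. We have $XK_0\subset K_1$ and
$$
\ell(K_0/XK_0)=\dim(\ker X\cap K_0)\le rc=\ell(K_0/K_1),
$$
so $XK_0=K_1$. As $X$ is $R$-linear, $XK_i=K_{i+1}$ for all $i$. Therefore $Z_i=\ker X\cap K_i$ has dimension $\ell(K_i/K_{i+1})$.

Multiplication by $y$ maps $Z_i$ to $Z_{i+1}$, with kernel of dimension at most $rh$. Hence $\dim Z_i\ge rc-irh$, that is,
$$
\ell(m_R^iK/m_R^{i+1}K)\ge c-ih.
$$
Summing over $0\le i<t$ proves the proposition.
\end{proof}

\section{The invariant $\delta(I,B)$}\label{SecDelta}

In this section and the next, $R$ is a local ring of prime characteristic and dimension $d\ge1$ with infinite residue field. It need not be Cohen--Macaulay. The ideals $I,I',B,C$ are $m_R$-primary.

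\begin{Definition}
Define
$$
\delta(I,B)=\delta_R(I,B)=\sup\ \limsup_{q\rightarrow\infty}\frac{\dil(R/I^{[q]},B^{u_q})}{u_q\,q^{d-1}},
$$
where the supremum is over all sequences of positive integers $u_q$ such that $u_q/q$ converges to a positive real number. For a quotient $S$ of $R$ of positive dimension, we write $\delta_S(I,B)$ for $\delta_S(IS,BS)$.
\end{Definition}

The invariant is unchanged by completion. It is finite by Lemma \ref{LemTeissier} below.

\begin{Lemma}\label{LemDelta}
\begin{enumerate}
\item[1)] If $I'\subset I$ and $C\subset\overline B$, then $\delta(I,B)\le\delta(I',C)$.
\item[2)] $\delta(I,BC)\le\delta(I,B)+\delta(I,C)$.
\item[3)] $\delta(I^{[q_0]},B^r)=rq_0^{d-1}\delta(I,B)$ for $r\ge1$ and every power $q_0$ of $p$.
\item[4)] $\delta_R(I,B)\le\sum_P\ell(R_P)\,\delta_{R/P}(I,B)$, where $P$ runs through the primes with $\dim R/P=d$.
\item[5)] If $d\ge2$, $f\in I$ and $\dim R/fR=d-1$, then $\delta_R(I,B)\le\delta_{R/fR}(I,B)$.
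\end{enumerate}
\end{Lemma}

\begin{proof}
For 1), there is a constant $c$ with $C^{u+c}\subset B^u$ for all $u$, and $R/I^{[q]}$ is a quotient of $R/I'^{[q]}$. Statement 2) follows from Lemma \ref{LemDil}.

For 3), we have $\delta(I,B^r)\le r\delta(I,B)$ by 2). The opposite inequality follows from $(B^r)^{\lceil u/r\rceil}\subset B^u$. The dependence on $q_0$ follows from $(I^{[q_0]})^{[q]}=I^{[q_0q]}$.

For 4), a prime filtration of $R$ induces a filtration of $R/I^{[q]}$ whose factors are quotients of the modules $R/(P+I^{[q]})$. A prime with $\dim R/P=d$ occurs $\ell(R_P)$ times, and the other factors have length $O(q^{d-1})$. Now apply 1) of Lemma \ref{LemDil}.

For 5), since $f^q\in I^{[q]}$, the powers of $f$ give a filtration of $R/I^{[q]}$ with $q$ factors, each a quotient of $R/(fR+I^{[q]})$.
\end{proof}

\begin{Lemma}\label{LemTeissier}
$\delta(I,B)\le e(B^{[1]},I^{[d-1]})\le e(B)^{\frac1d}e(I)^{1-\frac1d}$.
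\end{Lemma}

\begin{proof}
The second inequality is (\ref{eqMink}). For the first, (\ref{eqRT}), statements 4) and 5) of Lemma \ref{LemDelta} and the associativity formula reduce us to a one dimensional domain. Let $g$ generate a reduction of $B$. By 3) of Lemma \ref{LemDil}, we have $\dil(R/I^{[q]},B^u)\le\ell(R/g^uR)=u\,e(B)$.
\end{proof}

\begin{Lemma}\label{LemSperner}
$\delta(I,I)\le c_d\,e(I)$.
\end{Lemma}

\begin{proof}
Let $J=(f_1,\ldots,f_d)$ be a reduction of $I$. Then $\delta(I,I)\le\delta(J,J)$. Put $N=R/J^{[q]}$. We claim that
\begin{equation}\label{eqBox}
\dil(N,J)\le\ell(R/J)\,w_d(q).
\end{equation}

Order the box $\{0,\ldots,q-1\}^d$ lexicographically. For $a$ in the box, let $N_{>a}$ be the submodule of $N$ generated by the monomials $f^b$ with $b>a$. For a submodule $K$ of $N$, define the ideal
$$
K_a=\{h\in R\mid hf^a\in K+N_{>a}\}.
$$
It contains $J$, and
$$
\ell(K/JK)=\sum_a\ell\big(K_a/(JK)_a\big).
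$$
If $a'$ lies in the box and is obtained by adding the $i$-th basis vector to $a$, then $f_iN_{>a}\subset N_{>a'}$, and so $K_a\subset(JK)_{a'}$. Thus along one of the chains $a_0,a_1,\ldots$ of Subsection \ref{SubChains} we have
$$
J\subset(JK)_{a_0}\subset K_{a_0}\subset(JK)_{a_1}\subset K_{a_1}\subset\cdots\subset R.
$$
Each chain therefore contributes at most $\ell(R/J)$ to the sum, and (\ref{eqBox}) follows.

Since $\dil(N,J^u)\le u\dil(N,J)$, we obtain $\delta(J,J)\le c_d\,\ell(R/J)$. Apply this to $J^{[q_0]}$, which has the same integral closure as $J^{q_0}$. By 1) and 3) of Lemma \ref{LemDelta},
$$
q_0^d\,\delta(J,J)=\delta(J^{[q_0]},J^{[q_0]})\le c_d\,\ell(R/J^{[q_0]}).
$$
By Lech's formula \cite[Theorem 11.2.10]{HS}, $\ell(R/J^{[q_0]})/q_0^d$ tends to $e(J)=e(I)$.
\end{proof}

\section{An inequality of Minkowski type for $\delta(I,B)$}\label{SecIneq}

Put
$$
\rho(I,B)=\frac{\delta(I,B)}{e(B)^{\frac1d}e(I)^{1-\frac1d}}\qquad\mbox{and}\qquad\tau(I,B)=\left(\frac{e(B)}{e(I)}\right)^{\frac1d}.
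$$
Let $\gamma_d$ be the supremum of $\rho(I,B)$ over all $d$-dimensional local rings of prime characteristic with infinite residue field and all pairs $I,B$. By Lemma \ref{LemTeissier}, $\gamma_d\le1$.

If $(I,B)$ is replaced by $(I^{[q_0]},B^r)$, then $\rho$ is unchanged, by 3) of Lemma \ref{LemDelta}, and $\tau$ is multiplied by $r/q_0$. We call this rescaling. By rescaling we can bring $\tau$ as close as we like to any positive number.

\begin{Lemma}\label{LemResidual}
If $R$ is a complete local domain, then
$$
\delta(I,B)\le c_d\,e(I)+\gamma_d\big(e(B)-e(I+B)\big)^{\frac1d}e(I)^{1-\frac1d}.
$$
\end{Lemma}

\begin{proof}
If $I\subset\overline B$, then $\delta(I,B)\le\delta(I,I)$ and Lemma \ref{LemSperner} applies. So assume that $I\not\subset\overline B$. Let $v_1,\ldots,v_s$ be the Rees valuations of $B$, and put $C_r=\overline{B^r}:I^r$. Then
$$
C_r=\{h\in R\mid v_i(h)\ge r(v_i(B)-v_i(I))\mbox{ for }1\le i\le s\}.
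$$
These ideals are proper, contain $B^r$, and form a graded family.

Since the residue field is infinite, there is $g\in I$ with $v_i(g)=v_i(I)$ for all $i$. Then $C_r=\overline{B^r}:g^r$, so multiplication by $g^r$ gives an exact sequence
$$
0\rightarrow R/C_r\rightarrow R/\overline{B^r}\rightarrow R/(\overline{B^r}+g^rR)\rightarrow0.
$$
As $\overline{B^r}+g^rR\subset\overline{(I+B)^r}$, we get
$$
\ell(R/C_r)\le\ell(R/\overline{B^r})-\ell(R/\overline{(I+B)^r}).
$$
The ring $R$ is analytically unramified, so $d!\,\ell(R/\overline{B^r})/r^d$ tends to $e(B)$, and likewise for $I+B$. By Theorem \ref{ThmVol},
\begin{equation}\label{eqRes}
\lim_{r\rightarrow\infty}\frac{e(C_r)}{r^d}\le e(B)-e(I+B).
\end{equation}

Now $I^rC_r\subset\overline{B^r}$. By Lemmas \ref{LemDelta} and \ref{LemSperner} and the definition of $\gamma_d$,
$$
r\,\delta(I,B)\le\delta(I,I^rC_r)\le r\,\delta(I,I)+\delta(I,C_r)\le rc_d\,e(I)+\gamma_d\,e(C_r)^{\frac1d}e(I)^{1-\frac1d}.
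$$
Divide by $r$ and use (\ref{eqRes}).
\end{proof}

We now apply this lemma on a section of $R$. The dimension in the exponent drops from $d$ to $j$, while the quantity under the root does not increase.

\begin{Proposition}\label{PropRec}
For $1\le j\le d$,
$$
\delta(I,B)\le c_j\,e(I)+\gamma_j\big(e(B)-e(I+B)\big)^{\frac1j}e(I)^{1-\frac1j}.
$$
\end{Proposition}

\begin{proof}
We may assume that $R$ is complete. Put $A=I+B$, and choose $S=R/(f_1,\ldots,f_{d-j})$, with $f_i\in I$, so that (\ref{eqRT}) holds for $C=I,B,A$. Let $P$ run through the primes of $S$ with $\dim S/P=j$, and put
$$
\ell_P=\ell(S_P),\qquad e_P=e(I;S/P),\qquad\Delta_P=e(B;S/P)-e(A;S/P).
$$
By the associativity formula and (\ref{eqRT}), $\sum\ell_Pe_P=e(I)$. In the same way, using Lemma \ref{LemDisjoint},
$$
\sum\ell_P\Delta_P=e(B^{[j]},I^{[d-j]})-e(A^{[j]},I^{[d-j]})\le e(B)-e(A).
$$
By 5) and 4) of Lemma \ref{LemDelta}, and by Lemma \ref{LemResidual} applied to the domains $S/P$,
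$$
\delta_R(I,B)\le\sum\ell_P\,\delta_{S/P}(I,B)\le c_j\sum\ell_Pe_P+\gamma_j\sum\ell_P\,\Delta_P^{\frac1j}e_P^{1-\frac1j}.
$$
The proposition follows by applying H\"older's inequality to the last sum.
\end{proof}

\begin{Theorem}\label{ThmGamma}
We have $\gamma_d\le8/\sqrt d$ for all $d\ge 1$, and $\gamma_d<1$ for $d\ge3$.
\end{Theorem}

\begin{proof}
Discarding the term $e(I+B)$ in Proposition \ref{PropRec} gives
$$
\rho(I,B)\le\frac{c_j+\gamma_j\tau^{d/j}}{\tau},\qquad\tau=\tau(I,B).
$$
Rescaling so that $\tau$ tends to $\frac12$, we obtain
\begin{equation}\label{eqRec}
\gamma_d\le2\big(c_j+2^{-d/j}\gamma_j\big)\qquad\mbox{for }1\le j\le d.
\end{equation}
We prove the first statement by induction on $d$. It holds for $d\le64$ because $\gamma_d\le1$. For $d\ge65$, take $j=\lfloor d/5\rfloor$. Then $5\le d/j\le5d/(d-4)<16/3$. By (\ref{eqRec}), (\ref{eqcd}) and induction,
$$
\gamma_d\le\frac{2}{\sqrt j}\left(\sqrt2+\frac8{32}\right)\le\frac{8}{\sqrt3}\left(\sqrt2+\frac14\right)\frac1{\sqrt d}<\frac8{\sqrt d}.
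$$

Now let $d\ge3$. Put $A=I+B$ and $\alpha=(e(A)/e(I))^{1/d}$, so that $0<\alpha\le1$. By Lemma \ref{LemDisjoint} with $j=1$ and (\ref{eqMink}),
\begin{align*}
e(B^{[1]},I^{[d-1]})&=e(A^{[1]},I^{[d-1]})+e(B^{[1]},A^{[d-1]})-e(A)\\
&\le(\alpha+\tau\alpha^{d-1}-\alpha^d)\,e(I).
\end{align*}
Thus Lemma \ref{LemTeissier}, and Proposition \ref{PropRec} with $j=d$, give the two bounds
$$
\tau\rho\le\alpha+\tau\alpha^{d-1}-\alpha^d\qquad\mbox{and}\qquad\tau\rho\le c_d+(\tau^d-\alpha^d)^{\frac1d}.
$$
Choose rescalings for which $\tau$ tends to $1$ and $\alpha$ converges. We find that
$$
\gamma_d\le\max_{0\le\alpha\le1}\ \min\left\{1-(1-\alpha)(1-\alpha^{d-1}),\ c_d+(1-\alpha^d)^{\frac1d}\right\}.
$$
The first expression is less than $1$ for $\alpha<1$. At $\alpha=1$ the second is $c_d$, which is less than $1$ by (\ref{eqcd}). So the minimum is a continuous function which is everywhere less than $1$, and $\gamma_d<1$.
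\end{proof}

\section{From Frobenius powers to parameter ideals}\label{SecFrob}

Let $T$ be a regular local ring of prime characteristic and dimension $n$. By Kunz's theorem \cite{Ku}, base change along the $q$-th power map of $T$ is exact. It takes $T/L$ to $T/L^{[q]}$ and multiplies lengths by $q^n$. The following lemma, of a kind familiar from Hilbert--Kunz theory, is needed only for rings which are not complete intersections.

\begin{Lemma}\label{LemFilt}
Let $L$ be an ideal of $T$. There are a finite set $\Lambda$ of primes containing $L$ and a constant $c$ with the following property. For every $q$, the module $T/L^{[q]}$ has a prime filtration with factors $T/P$, $P\in\Lambda$, in which $T/P$ occurs at most $cq^{\hgt P}$ times.
\end{Lemma}

\begin{proof}
By exactness, it suffices to treat the case where $L=P$ is prime. By Noetherian induction, we may assume the lemma for all primes which strictly contain $P$. Let $h=\hgt P$. A prime filtration of $T/P^{[p]}$ has $p^h$ factors $T/P$, and further factors $T/P_1,\ldots,T/P_m$ with $P_i\supsetneq P$.

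By exactness and induction on $a$, the module $T/P^{[p^a]}$ then has a filtration with $p^{ha}$ factors $T/P$ and, for each $i$ and each $0\le s<a$, with $p^{hs}$ factors $T/P_i^{[p^{a-1-s}]}$. Refine the latter by the filtrations which are already known. Only finitely many primes appear. A prime of height $h'>h$ occurs at most
$$
c'\sum_{s=0}^{a-1}p^{hs+h'(a-1-s)}\le c'p^{h'a}
$$
times, where $c'$ does not depend on $a$.
\end{proof}

\begin{Proposition}\label{PropFrob}
Let $k$ be an infinite field, $T=k[[x_1,\ldots,x_n]]$, and let $R=T/L$ be Cohen--Macaulay of dimension $d\ge2$. Assume that $k$ has prime characteristic or that $L$ is generated by a regular sequence. Then there is a constant $C_R$ such that, for all parameter ideals $J$ of $R$ and all $t\ge1$,
$$
\dil(R/J,m_R^t)\le(t+n-1)\left(\gamma_d\,e(R)^{\frac1d}e(J)^{1-\frac1d}+C_R\,e(J)^{1-\frac1{d-1}}\right).
$$
If $L$ is generated by a regular sequence, then we can take $C_R=0$.
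\end{Proposition}

\begin{proof}
First suppose that $k$ has prime characteristic. Let $G\subset T$ be the preimage of $J$, and put $u_q=(t+n-1)q$. Every monomial of degree $u_q$ is divisible by the $q$-th power of a monomial of degree $t$, so $m_T^{u_q}\subset(m_T^t)^{[q]}$. Applying Frobenius base change to a subquotient of $T/G$ annihilated by $m_T^t$, we obtain
\begin{equation}\label{eqKunz}
q^n\dil(R/J,m_R^t)\le\dil(T/G^{[q]},m_T^{u_q}).
\end{equation}

\vskip .1truein
\noindent{\bf Case 1.} Assume that $k$ has prime characteristic and $L=(g_1,\ldots,g_{n-d})$. The monomials in the $g_i$ give a filtration of $T/G^{[q]}$ with $q^{n-d}$ factors, each a quotient of $R/J^{[q]}$. So (\ref{eqKunz}) gives
$$
\dil(R/J,m_R^t)\le q^{-d}\dil(R/J^{[q]},m_R^{u_q}).
$$
Letting $q$ tend to infinity, we get $\dil(R/J,m_R^t)\le(t+n-1)\delta(J,m_R)$. The conclusion follows from the definition of $\gamma_d$.

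\vskip .1truein
\noindent{\bf Case 2.} Assume that $k$ has prime characteristic and $L$ is arbitrary. Use the filtration of $T/L^{[q]}$ given by Lemma \ref{LemFilt}. Localization shows that a minimal prime $P$ of $R$ occurs exactly $q^{n-d}\ell(R_P)$ times. Any other $P\in\Lambda$ has $i=\dim R/P<d$ and occurs at most $cq^{n-i}$ times. Arguing as in Case 1,
\begin{align*}
\frac{\dil(R/J,m_R^t)}{t+n-1}\le{}&\sum_{\dim R/P=d}\ell(R_P)\,\delta_{R/P}(J,m_R)\\
&+c\sum_{P\in\Lambda,\ 0<\dim R/P<d}\delta_{R/P}(J,m_R)+c.
\end{align*}
The last term accounts for $P=m_R$. By the definition of $\gamma_d$, H\"older's inequality and the associativity formula, the first sum is at most $\gamma_d\,e(R)^{1/d}e(J)^{1-1/d}$.

For a prime in the second sum, Lech's inequality \cite{Le} gives
$$
e(J;R/P)\le i!\,e(R/P)\,\ell(R/(J+P))\le i!\,e(R/P)\,e(J),
$$
since $\ell(R/J)=e(J)$. By Lemma \ref{LemTeissier}, $\delta_{R/P}(J,m_R)$ is then at most a constant, depending only on $P$, times $e(J)^{1-1/i}$. As $i\le d-1$ and $\Lambda$ is finite, this completes Case 2.

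\vskip .1truein
\noindent{\bf Case 3.} Assume that $k$ has characteristic zero and $L=(g)=(g_1,\ldots,g_{n-d})$. Write $G=(g,f)$, where $f$ consists of $d$ elements. Choose $d$ elements $z$ of $m_T$ which generate a reduction of $m_R$, so that $\ell(T/(g,z))=e(R)$. Choose an ideal $K=(g,f,h_1,\ldots,h_s)$ such that
$$
\ell\big(K/(m_T^tK+G)\big)=\dil(R/J,m_R^t),
$$
and an integer $M$ with $m_T^M\subset G\cap(g,z)$. By Nakayama's lemma, the four ideals
$$
G,\qquad(g,z),\qquad K,\qquad m_T^tK+G
$$
do not change if $g,f,z,h$ are replaced by their polynomial truncations modulo $m_T^{M+1}$.

The images of these ideals in $T/m_T^M$ and $T/m_T^{M+1}$ are the column spaces of finitely many matrices, with entries in a finitely generated subring of $k$. Invert a nonzero minor of maximal size of each matrix, and map the resulting ring to the algebraic closure $k'$ of a finite field. This preserves all the ranks. Each of the four specialized ideals of $T'=k'[[x_1,\ldots,x_n]]$ therefore has the same colength modulo $m_{T'}^M$ and modulo $m_{T'}^{M+1}$. Hence it contains $m_{T'}^M$, and has the same colength as the original ideal.

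Denote the specializations by primes. Then $R'=T'/(g')$ is a complete intersection of dimension $d$, and $J'=(f')R'$ is a parameter ideal. We have
$$
e(J')=e(J),\qquad e(R')\le\ell(R'/(z'))=e(R),\qquad\dil(R'/J',m_{R'}^t)\ge\dil(R/J,m_R^t).
$$
The conclusion follows from Case 1 applied to $R'$.
\end{proof}

\section{Bounds for the number of generators}

\begin{Proposition}\label{PropMain}
With the assumptions and notation of Proposition \ref{PropFrob},
\begin{align*}
\dil(R/J)\le{}&\left(1+\frac{n-1}t\right)\left(\gamma_d\,e(R)^{\frac1d}e(J)^{1-\frac1d}+C_R\,e(J)^{1-\frac1{d-1}}\right)\\
&+\frac{t-1}2\,e(R)^{\frac2d}e(J)^{1-\frac2d}.
\end{align*}
\end{Proposition}

\begin{proof}
By (\ref{eqRT}), there is a two dimensional quotient $S$ of $R$ by $d-2$ elements of $J$ such that $e(S)=e(m_R^{[2]},J^{[d-2]})$. The ring $S$ is Cohen--Macaulay. If $x,y\in m_R$ generate a reduction of $m_S$, then by (\ref{eqMink}),
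$$
\ell(R/(J,x,y))\le\ell(S/(x,y))=e(S)\le e(R)^{\frac2d}e(J)^{1-\frac2d}.
$$
Apply Proposition \ref{PropThick} to $N=R/J$, combine it with Proposition \ref{PropFrob}, and divide by $t$.
\end{proof}

In the next two proofs we replace $R$ by the completion of $R[X]_{m_RR[X]}$. This extension preserves the hypotheses on $R$, as well as lengths, multiplicities, numbers of generators and types. Thus $R$ has the form required in Proposition \ref{PropFrob}, and every $m_R$-primary ideal $I$ has a reduction $J$ which is a parameter ideal. We then have
\begin{equation}\label{eqMu}
e(J)=e(I)\qquad\mbox{and}\qquad\mu(I)\le\mu(I/J)+d\le\dil(R/J)+d.
\end{equation}

\begin{Theorem}\label{ThmKappa}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\ge2$, which has prime characteristic or is a complete intersection containing a field. Then $\kappa(R)\le\gamma_d$. Hence $\kappa(R)\le8/\sqrt d$, and $\kappa(R)\le\gamma_d<1$ if $d\ge3$.
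\end{Theorem}

\begin{proof}
Fix $t$ and let $e(I)$ tend to infinity. Proposition \ref{PropMain} and (\ref{eqMu}) give $\kappa(R)\le(1+\frac{n-1}t)\gamma_d$. Now let $t$ tend to infinity, and apply Theorem \ref{ThmGamma}.
\end{proof}

\begin{Theorem}\label{ThmReg}
Let $R$ be a regular local ring of dimension $d\ge2$ which contains a field.
\begin{enumerate}
\item[1)] If $J$ is a parameter ideal, then $\dil(R/J)\le\Phi_d(\ell(R/J))$.
\item[2)] If $I$ is $m_R$-primary, then $\mu(I)\le\Phi_d(e(I))+d$, and the type and the values of the Hilbert function of $R/I$ are at most $\Phi_d(e(I))$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In Proposition \ref{PropMain} we have $n=d$, $e(R)=1$, $C_R=0$ and $e(J)=\ell(R/J)$. Taking $t=d$ and using $\gamma_d\le8/\sqrt d$ gives 1). The first assertion of 2) follows from (\ref{eqMu}). The socle of $R/I$ and the modules $(m_R^i+I)/(m_R^{i+1}+I)$ are subquotients of $R/J$ annihilated by $m_R$, which gives the other assertions.
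\end{proof}

\section{An Example}

The following ideals show that the order $1/\sqrt d$ is attained in every Cohen--Macaulay local ring with infinite residue field. Together with (\ref{eqcd}), this proves 3) of Theorem \ref{Main}.

\begin{Example}\label{ExLower}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\ge2$ with infinite residue field. Let $Q=(z_1,\ldots,z_d)$ be a reduction of $m_R$, and put $J_n=(z_1^n,\ldots,z_d^n)$. Then the ideals $J_n+m_R^i$, for suitable $i$ near $dn/2$, show that $\kappa(R)\ge c_d$.
\end{Example}

\begin{proof}
There is an $r$ such that $m_R^{i+r}\subset Q^i$ for all $i$. Fix $s\ge1$, and put $u=\lceil dn/2\rceil$, so that $u\ge n$. Since $z_1,\ldots,z_d$ is a regular sequence, the length of $(Q^i+J_n)/(Q^{i+1}+J_n)$ is $e(R)$ times the coefficient of $t^i$ in $(1+t+\cdots+t^{n-1})^d$. By Subsection \ref{SubChains}, as $n$ tends to infinity,
$$
\ell\left(\frac{m_R^u+J_n}{m_R^{u+s+r}+J_n}\right)\ge\ell\left(\frac{Q^u+J_n}{Q^{u+s}+J_n}\right)=s\,(c_d+o(1))\,e(R)\,n^{d-1}.
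$$
So for some $i$ with $u\le i<u+s+r$, the ideal $I=J_n+m_R^i$ satisfies
$$
\mu(I)\ge\ell\left(\frac{m_R^i+J_n}{m_R^{i+1}+J_n}\right)\ge\frac s{s+r}\,(c_d+o(1))\,e(R)\,n^{d-1}.
$$
Since $J_n\subset I\subset m_R^n$, we have $e(I)=n^de(R)$, and so $e(R)n^{d-1}=e(R)^{1/d}e(I)^{1-1/d}$. Hence $\kappa(R)\ge\frac s{s+r}c_d$ for every $s$.
\end{proof}

\end{document}
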